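\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\uncut}{\mathrm{uncut}}
\newcommand{\flux}{\mathrm{flux}}
\newcommand{\dist}{\mathrm{dist}}

\title{Minimizing fixed points on surfaces is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nielsen number $N(f)$ is a lower bound for the number of fixed points of any map homotopic to $f$. Wecken proved that it is attained on manifolds of dimension at least three, and Jiang showed that it need not be attained on surfaces.

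We prove that deciding whether it is attained for a given surface map is NP-hard, both for closed orientable surfaces and for planar surfaces. Moreover, for maps with Nielsen number one, the minimal number of fixed points is at least as hard to approximate as Min-UnCut.

The proof encodes a Boolean formula in the crossings of the arcs along which fixed points can be cancelled.
\end{abstract}

\section{Introduction}

Let $S$ be a compact connected manifold and let $f\colon S\to S$ be continuous. The \emph{minimal number of fixed points} of $f$ is
$$
\MF(f)=\min\{\,|\Fix(g)| \mid g \text{ is homotopic to } f\,\}.
$$
It is bounded below by the Nielsen number $N(f)$. By a theorem of Wecken \cite{Wec}, the two numbers agree on triangulated manifolds of dimension at least three. They also agree for homeomorphisms of surfaces \cite{JG}.

For general surface maps they do not. Jiang \cite{J1,J2} found maps with $\MF(f)>N(f)$ on every surface of negative Euler characteristic. Kelly \cite{Kel} gave an algorithm for $\MF(f)$ on the pair of pants and showed that the difference can be arbitrarily large. This leaves the problem of computing $\MF(f)$ on other surfaces, and of recognizing the maps for which Wecken's conclusion holds; see \cite{Bro} for a survey. To our knowledge, no lower bound on the complexity of either task was known.

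\begin{defn*}[WECKEN-$\mathcal S$]
Let $\mathcal S$ be a class of compact connected surfaces of negative Euler characteristic. An instance of WECKEN-$\mathcal S$ consists of a triangulated surface $S\in\mathcal S$ and a homotopy class of maps $f\colon S\to S$, given by edge loops which generate $\pi_1(S)$ and edge loops which represent their images. The question is whether $\MF(f)=N(f)$.
\end{defn*}

For a graph $\Gamma$, let $\uncut(\Gamma)$ be the least number of edges whose removal makes $\Gamma$ bipartite. Our main result is the following.

\begin{theorem}\label{thm:A}
\begin{itemize}
\item[(i)] WECKEN-$\mathcal S$ is NP-hard for the class of closed orientable surfaces and for the class of planar surfaces. This holds even if $N(f)$ is supplied with the input.
\item[(ii)] From a graph $\Gamma$ one can construct in polynomial time a self-map $f$ of a closed orientable surface with
$$
N(f)=1\qquad\text{and}\qquad \MF(f)=1+2\,\uncut(\Gamma).
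$$
\end{itemize}
\end{theorem}

So, unless P$=$NP, no refinement of the Nielsen number which is computable in polynomial time equals $\MF(f)$ for all surface maps.

The Unique Games Conjecture implies that $\uncut(\Gamma)$ is NP-hard to approximate within any constant factor \cite{KKMO,MOO}, and a proof of that conjecture is given in the recent preprint \cite{UG}. Granting it, part (ii) shows that $\MF(f)$ is NP-hard to approximate within any constant factor. Theorem \ref{thm:A} itself does not depend on \cite{UG}.

The surface is part of the input throughout. We prove lower bounds only, and do not decide whether $\MF(f)$ is computable for all surface maps.

\subsection*{Method}

We compare $\MF(f)-N(f)$ with the distance of a Boolean formula from being satisfiable.

A \emph{formula} will be a non-empty conjunction of clauses, each a disjunction of either two or four literals, with repetitions allowed. For a formula $\phi$, let $\del(\phi)$ be the least total number of variables and clauses which must be deleted to make $\phi$ satisfiable. Here, deleting a variable removes all clauses which contain it at no further cost.

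A \emph{rose} is a wedge of one or two circles, its \emph{petals}, at a point called its \emph{center}. Each petal has a marked \emph{midpoint}. The center and the midpoint divide the petal into two closed arcs $e$ and $\bar e$, its \emph{arms}.

\begin{defn*}[Drawing]
A \emph{drawing} of $\phi$ on a closed connected oriented surface $\Sigma_0$ consists of
\begin{itemize}
\item for each variable $x$, an embedded rose with one petal, whose arms are labeled $x$ and $\neg x$, and
\item for each clause, an embedded rose with one arm for each of its literals, labeled by that literal.
\end{itemize}
Each clause arm labeled $\ell$ must cross the variable arm labeled $\neg\ell$ at least once. These crossings are transverse double points in the interiors of the arms, and distinct roses have no other common points.
\end{defn*}

\begin{theorem}\label{thm:B}
Let $\phi$ be a formula in which $b$ clauses have four literals. From a drawing of $\phi$ on $\Sigma_0$ one can construct in polynomial time a surface $S$, obtained from $\Sigma_0$ by removing discs, and a map $f\colon S\to S$ such that $N(f)=1+b$ and
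$$
\del(\phi)\ \le\ \MF(f)-N(f)\ \le\ 2\,\del(\phi).
$$
If $b=0$, the second inequality is an equality. The same statements hold for the self-map $f\circ r$ of the double of $S$, where $r$ folds the double onto $S$.
\end{theorem}

The map $f$ has a fixed point of index $+1$ at each center and one of index $-1$ at each midpoint. The two ends of an arm can be cancelled, and disjoint arms can be cancelled together. This gives the upper bound.

For the lower bound we must control all homotopies. To each map which has lost the two fixed points of a variable we attach an integer \emph{flux} at both arms, and one of the two fluxes is non-zero. We then show that a clause keeps a fixed point of positive index if all of its arms are crossed by non-zero flux. The use of configuration spaces to obstruct the removal of fixed points is due to Jiang \cite{J1,J2}. The crossings play a role similar to that of crossing Whitney arcs in dimension four; compare \cite{ST}.

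\subsection*{Organization of this article}

Section \ref{sec:pre} collects the facts we need from Nielsen theory and complexity theory. Section \ref{sec:maps} constructs the map $f$ and proves the upper bound in Theorem \ref{thm:B}. The lower bound is proved in Section \ref{sec:lower}, and Theorem \ref{thm:A} is deduced in Section \ref{sec:A}.

\section{Preliminaries}\label{sec:pre}

\subsection{Fixed point classes}

We use the following standard facts; see \cite{Jbook}. Let $f$ be a self-map of a compact surface and let $F$ be a lift of $f$ to the universal cover. The projection of $\Fix(F)$ is a \emph{fixed point class} of $f$. It may be empty, and it depends only on the conjugacy class of $F$ under deck transformations. Non-conjugate lifts give disjoint classes. Two fixed points lie in the same class if and only if they are joined by a path $\beta$ such that $f\circ\beta\simeq\beta$ relative to its endpoints.

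A homotopy from $f$ to $g$ carries $F$ to a lift $G$ of $g$ at bounded distance from $F$, and the two corresponding classes have the same index. The number $N(f)$ counts the classes of non-zero index. An isolated interior fixed point of index zero can be removed by a homotopy supported near it.

We write $\Stab(F)$ for the group of deck transformations which commute with $F$. Two fixed points of $F$ over the same point of the surface differ by an element of $\Stab(F)$. If $F$ fixes a point over $p$, then $\Stab(F)$ is the subgroup of $\pi_1(S,p)$ fixed by $f_*$.

\subsection{Displacement}

Let $\Sigma$ be a closed hyperbolic surface, with universal cover the hyperbolic plane $\HH$.

\begin{lemma}\label{lem:disp}
Let $T,T'\subset\HH$ be non-empty closed sets.
\begin{itemize}
\item[(i)] Let $F$ be a lift of a self-map of $\Sigma$ such that $\Stab(F)$ acts cocompactly on $T$. Then $\dist(z,Fz)$ is bounded on each bounded neighborhood of $T$, and it tends to infinity as $\dist(z,T)\to\infty$.
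\item[(ii)] Let $U,U'$ be groups of deck transformations which act cocompactly on $T,T'$, with $U\cap U'=1$. Then any bounded neighborhoods of $T$ and $T'$ have bounded intersection.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first assertion follows from cocompactness. For the second, define the endomorphism $\theta$ of the deck group by $F\alpha=\theta(\alpha)F$. Write $z=\alpha z_0$ with $z_0$ in a compact fundamental domain. A bound on $\dist(z,Fz)$ leaves finitely many possibilities for $\alpha^{-1}\theta(\alpha)$. This element determines the coset $\Stab(F)\alpha$. Hence $\dist(z,T)$ is bounded.

(ii) Fix $o\in\HH$. For $u\in U$ and $u'\in U'$, a bound on $\dist(uo,u'o)$ leaves finitely many possibilities for $u^{-1}u'$. This element determines $u$ and $u'$.
\end{proof}

\subsection{Planar satisfiability}

\begin{thm}[\cite{BK}]\label{thm:planar}
Satisfiability is NP-complete for conjunctions of clauses with at most three literals, given together with a plane drawing of their incidence graph of the following kind. The variables lie on a horizontal line. Each clause either has only positive literals and lies, with its edges, above the line, or has only negative literals and lies, with its edges, below the line.
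\end{thm}

\section{From formulas to maps}\label{sec:maps}

Fix a drawing of $\phi$ on $\Sigma_0$. We define $S$ and $f$ in Section \ref{sub:con}, find the fixed point classes in Section \ref{sub:classes}, and prove the upper bound in Section \ref{sub:upper}.

\subsection{The construction}\label{sub:con}

\paragraph{The surface.}
The arms of a rose divide a small neighborhood of its center into sectors. Remove a small open disc from each sector. Join the boundaries of consecutive discs by an arc which crosses the arm $e$ between them once. We call this arc the \emph{inner cut} of $e$. The inner cuts of a rose enclose a polygon around its center.

Near each midpoint remove one disc on either side of the petal. Join these two discs by an arc through the midpoint, the \emph{middle cut} of the petal.

Finally, remove a disc from every complementary component of the drawing from which none has yet been removed. The result is $S$. Every complementary component of the drawing now meets $\partial S$, so each component of the drawing is $\pi_1$-injective in $S$.

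Thicken the cuts to thin disjoint \emph{collars} of the form $\text{cut}\times[0,1]$, which the petals cross along fibers $\{\text{point}\}\times[0,1]$. The complement of the collars consists of one \emph{central polygon} for each rose and one \emph{outer region}. All crossings of the drawing lie in the outer region.

\paragraph{The map.}
Let $\Lambda$ be the graph obtained from the \emph{disjoint} union of the roses by adding a vertex $*$ and, for each arm $e$, an edge $Y_e$ from $*$ to the center of the rose of $e$. We define three maps.

\begin{itemize}
\item The involution $\kappa\colon\Lambda\to\Lambda$ fixes $*$ and all roses pointwise, and exchanges $Y_e$ with $Y_{\bar e}$ for every arm $e$.

\item The map $\iota\colon\Lambda\to S$ is given by the drawing on the roses. It sends $*$ to an interior point of the outer region away from the drawing, also denoted by $*$. It sends $Y_e$ to a path which runs in the outer region, avoiding $\bar e$, to a point of $e$, and then follows $e$ to the center. Such a path exists because the outer region is $\Sigma_0$ minus disjoint discs, and $\bar e$ meets it in an arc which joins two different ones.

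\item The map $\rho\colon S\to\Lambda$ sends the outer region to $*$ and each central polygon to its center. On a collar it depends only on the coordinate in $[0,1]$. Crossing the inner collar of $e$ towards the center, it traverses $Y_e$. Crossing a middle collar from $e$ to $\bar e$, it traverses $Y_e\,L\,Y_{\bar e}^{-1}$, where $L$ is the petal, oriented to begin with $e$.
\end{itemize}

Set
$$
f=\iota\circ\kappa\circ\rho .
$$
The map $\rho\circ\iota$ sends $Y_e$ to $Y_e$, and it sends $L$ to $Y_e^{-1}(Y_eLY_{\bar e}^{-1})Y_{\bar e}$. So $\rho\circ\iota$ is homotopic to the identity relative to $*$ and the centers.

If the drawing is a subcomplex of a triangulation of $\Sigma_0$, then a bounded number of subdivisions gives a triangulation of $S$. The image of an edge loop under $f$ is obtained by writing down one path of polynomial length for each collar which the loop crosses. Hence the construction takes polynomial time.

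Let $\Sigma$ be the double of $S$ and let $r\colon\Sigma\to S$ be the folding retraction. Then $\Sigma$ is a closed orientable surface of genus at least two. For every $g\colon S\to S$ we have $\Fix(g\circ r)=\Fix(g)$, and so
\begin{equation}\label{eq:double}
\MF(f\circ r)\le\MF(f).
\end{equation}

\subsection{Fixed points and their classes}\label{sub:classes}

The map $f$ is constant on the outer region and on each central polygon. This gives fixed points of index $+1$ at $*$ and at the centers. The inner collar of $e$ is mapped to $\iota(Y_{\bar e})$, which misses it.

A middle collar is mapped to the path $\iota(Y_{\bar e}LY_e^{-1})$. This path passes through the collar exactly once, along a fiber and in the direction from $e$ to $\bar e$. We parametrize this passage affinely and so that the midpoint is fixed. Then the midpoint is the only fixed point in the collar. Near it, $f$ has the form $(s,t)\mapsto(0,\lambda t)$ with $\lambda>1$, so its index is $-1$.

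We call the centers and the midpoints \emph{marks}. Thus $\Fix(f)$ consists of $*$ and the marks.

\begin{lemma}\label{lem:arm}
Let $e$ be an arm.
\begin{itemize}
\item[(i)] There is a homotopy from $f|_e$ to the inclusion of $e$, relative to the endpoints, with the following property. Lift it to a homotopy $u_t$ which ends at the inclusion of a lift $\tilde e$, in the universal cover of $S$ or of $\Sigma$. Then $u_t(z)\ne hz$ for all $t$, all $z\in\tilde e$ and all deck transformations $h\neq1$.
\item[(ii)] Every neighborhood of $e$ contains a rectangle $D_e$ around $e$ such that $f|_{D_e}$ is homotopic, relative to $\partial D_e$, to a map without fixed points.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $e$ slightly at both ends along its petal, and let $D_e$ be a thin rectangle with this arc as its core. Let $k\colon[0,1]\to S$ be the initial part of the path $\iota(Y_{\bar e}L)$ which ends on leaving the middle collar. If $D_e$ is small enough, then $k$ meets $D_e$ only in the core and passes through each point $y$ of the core exactly once, say at time $\tau_0(y)<1$.

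On $D_e$ we have $f=k\circ\tau$ for a continuous function $\tau\colon D_e\to[0,1]$. Indeed, $f$ is constant in the central polygon, runs backwards along $\iota(Y_{\bar e})$ in the inner collar, equals $*$ in the outer region, and runs forwards along $k$ in the middle collar. At the endpoints of $e$ we have $\tau=\tau_0$. At both ends of the core we have $\tau>\tau_0$.

For (i), use the homotopy $k\circ((1-t)\tau+t\tau_0)$. It sends $y\in e$ to itself only when the argument of $k$ equals $\tau_0(y)$. In that case its lift fixes the point of $\tilde e$ over $y$.

For (ii), choose $\tau'\colon D_e\to[0,1]$ with $\tau'=\tau$ on $\partial D_e$ and $\tau'>\tau_0$ on the core. Then $k\circ\tau'$ is homotopic to $f|_{D_e}$ relative to $\partial D_e$. A fixed point of $k\circ\tau'$ would lie on the core and satisfy $\tau'=\tau_0$, so there is none.
\end{proof}

We refer to the homotopy in (ii) as \emph{cancelling} $e$.

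\begin{lemma}\label{lem:classes}
The following hold both for $f$ and for $f\circ r$. The non-empty fixed point classes are $\{*\}$ and, for each rose, the set of its marks. The fixed subgroup at a center is the fundamental group of its rose. The Nielsen number is $1+b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:arm}(i), the marks of one rose lie in one class, and every loop in the rose is fixed up to homotopy.

Conversely, let $\beta$ be a path with endpoints among $*$ and the centers, which is homotopic to its image. Then $\beta\simeq\iota\circ\beta'$ for a reduced edge path $\beta'$ in $\Lambda$. Applying $\rho\circ r$ shows that $\kappa\circ\beta'\simeq\beta'$. Both paths are reduced, so they are equal. Hence $\beta'$ uses no edge $Y_e$, and it is either constant or contained in one rose.

A rose with one petal gives a class of index $0$, and a rose with two petals gives a class of index $-1$. The class $\{*\}$ has index $1$.
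\end{proof}

\subsection{The upper bound}\label{sub:upper}

\begin{lemma}\label{lem:upper}
We have $\MF(f)\le1+b+2\,\del(\phi)$.
\end{lemma}

\begin{proof}
Delete $\del(\phi)$ variables and clauses, and take an assignment which satisfies what remains. For each undeleted variable, select the arm labeled by its true literal. For each clause which was not itself chosen for deletion, select an arm whose literal is true or belongs to a deleted variable.

A clause arm labeled $\ell$ meets no other rose except in the variable arm labeled $\neg\ell$. So the selected arms are pairwise disjoint, and we may cancel all of them. If an arm had been selected in every rose, $1+b$ fixed points would remain. Each of the $\del(\phi)$ other roses contributes two more.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we work on $\Sigma$, which we equip with a hyperbolic metric, and we write $f$ for $f\circ r$. Fix a map $g$ with finitely many fixed points and a homotopy from $f$ to $g$.

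The preimage of the drawing in $\HH$ is a forest. Let $T$ be a component of the preimage of a single rose. By Lemmas \ref{lem:arm} and \ref{lem:classes} there is a lift $F_T$ of $f$ whose fixed points are exactly the marks on $T$, and $\Stab(F_T)$ is the stabilizer of $T$. Thus Lemma \ref{lem:disp}(i) applies to $F_T$ and $T$. Let $G_T$ be the corresponding lift of $g$.

A variable is \emph{cleared} if $G_T$ has no fixed points, where $T$ lies over its rose.

\subsection{Flux}

Let $\Delta\subset\HH\times\HH$ be the diagonal and set $X=(\HH\times\HH)\setminus\Delta$. The space $X$ is homotopy equivalent to a circle. We call the class of a loop in $\pi_1(X)=\Z$ its \emph{winding number}.

Orient the rose $C$ of a variable, let $T$ be a line over $C$, and let $F=F_T$. The line $T$ is at bounded distance from a geodesic $A$. Let $P,Q\colon\HH\to\HH$ be continuous maps at bounded distance from $F$. They need not be lifts of maps of $\Sigma$. By Lemma \ref{lem:disp}(i), the geodesic homotopy $P_t$ from $P$ to $Q$ has no fixed points outside some bounded neighborhood of $A$.

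A \emph{transversal} is a path $c$ from the left to the right complementary component of this neighborhood. If $c$ avoids the fixed points of $P$ and $Q$, let $w(P,Q;c)$ be the winding number of the restriction of
$$
(s,t)\longmapsto\bigl(c(s),P_t(c(s))\bigr)
$$
to the boundary of the unit square. This number has the following properties.

\begin{itemize}
\item[(W1)] $w(P,Q;c)+w(Q,Q';c)=w(P,Q';c)$. Indeed, over each endpoint of $c$ the three geodesics lie in a ball which misses that endpoint.
\item[(W2)] Under a homotopy of transversals, $w(P,Q;c)$ changes only when $c$ moves across fixed points. Moving it across an isolated fixed point of one of the maps changes it by the index of that point, with a sign which depends only on the direction of the motion and on the map concerned.
\item[(W3)] If $P=Q$ on $c$ outside a subpath, then $w(P,Q;c)$ is the winding number of the loop formed by the graphs of $P$ and $Q$ over that subpath.
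\end{itemize}

Suppose that $Q$ has no fixed points. For an arm $e$ of $C$ we set
$$
\flux(Q,e)=w(F,Q;c),
$$
where $c$ crosses $T$ once, at an interior point of a lift of $e$. The fixed points of $F$ lie on $T$, and their indices alternate between $+1$ and $-1$. So by (W2) the flux does not depend on $c$, and
\begin{equation}\label{eq:flux}
\flux(Q,e)-\flux(Q,\bar e)=\pm1 .
\end{equation}
By (W1) and (W2), if $P$ and $Q$ have no fixed points and the same flux at $e$, then $w(P,Q;c)=0$ for every transversal $c$.

For an arm $e$ of a cleared variable we put $\flux(e)=\flux(G_T,e)$. Conjugating by deck transformations shows that this does not depend on $T$.

Every value of the flux can be produced by a local change of $f$. Let $W=C\times[0,1]$ be a thin annulus around $C$, which the clause arms cross along fibers.

\begin{lemma}\label{lem:realize}
For every arm $e$ of $C$ and every $m\in\Z$ there is a map $W\to\Sigma$ without fixed points, homotopic to $f|_W$ relative to $\partial W$, with the following property. If $F$ is changed by the lift of this homotopy on the strip over $W$ which contains $T$, then the resulting map has flux $m$ at $e$.
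\end{lemma}

\begin{proof}
Let $f_0$ and $f_1$ be obtained from $f|_W$ by cancelling $\bar e$ and $e$, respectively, inside $W$. By (W3), $f_0$ gives flux $0$ at $e$ and $f_1$ gives flux $0$ at $\bar e$. By \eqref{eq:flux}, $f_1$ gives flux $\pm1$ at $e$.

Choose an isotopy $j_s$ of $\Sigma$ with $j_s(y,0)=(y,s)$ for $y\in C$. A map $u\colon W\to\Sigma$ corresponds to the path $s\mapsto j_s^{-1}\circ u(\cdot,s)$ in the space of maps $C\to\Sigma$. The map $u$ has no fixed points if and only if this path lies in the subspace
$$
\Omega=\{v\colon C\to\Sigma\mid v(y)\neq(y,0)\text{ for all }y\}.
$$
So $f_0$ and $f_1$ give paths $\gamma_0,\gamma_1$ in $\Omega$ with the same endpoints. These paths are homotopic in the space of all maps. For $n\in\Z$, the path $(\gamma_1\gamma_0^{-1})^n\gamma_0$ therefore defines a map without fixed points which is homotopic to $f|_W$ relative to $\partial W$. Its flux can be computed over a fiber of $W$ by (W3). Winding numbers add under concatenation, so this flux is $\pm n$.
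\end{proof}

\subsection{Blocked clauses}

A clause is \emph{blocked} if, for each of its literals $\ell$, the variable of $\ell$ is cleared and the variable arm labeled $\neg\ell$ has non-zero flux.

\begin{prop}\label{prop:block}
The fixed point class of $g$ which corresponds to a blocked clause contains a point of positive index.
\end{prop}

The proof takes up the rest of this subsection. Let $T_0$ be a tree over the rose of the clause, and let $o\in T_0$ lie over the center. Let $\tilde e_1,\dots,\tilde e_d$ be the lifted arms at $o$, so $d\in\{2,4\}$. For each $j$ choose a line $T_j$ which lies over a variable rose and crosses $\tilde e_j$. Let $m_j\ne0$ be the flux at the variable arm in which this crossing lies.

The trees $T_0,\dots,T_d$ lie in one component of the preimage of the drawing, and this component is a tree. So each $T_j$ with $j\geq1$ meets $T_0$ in exactly one point, and $T_1,\dots,T_d$ are pairwise disjoint. A deck transformation which preserves two of the $T_j$ fixes their common point or the unique shortest edge path between them, and hence is trivial. By Lemma \ref{lem:disp}(ii),
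\begin{equation}\label{eq:apart}
\text{bounded neighborhoods of distinct $T_j$ have bounded intersection.}
\end{equation}

Put $F=F_{T_0}$ and $G=G_{T_0}$. There are distinct deck transformations $h_0=1,h_1,\dots,h_d$ with $F_{T_j}=h_j^{-1}F$ and $G_{T_j}=h_j^{-1}G$. Set
$$
M=\{(z,y)\in\HH\times\HH\mid y\ne h_jz\text{ for }1\le j\le d\}.
$$
Projection to the first factor makes $M$ a fiber bundle over $\HH$, whose fiber is a plane with $d$ punctures. It contains $\Delta$. It also contains the graph of $G$, since the variables are cleared.

We now define a comparison map $R\colon\HH\to\HH$. For $j\ge1$ let $W_j$ be the strip around $T_j$ which covers the annulus of Lemma \ref{lem:realize}. These strips are disjoint, and each meets $T_0$ in a single fiber. Let $R=F$ outside the strips. On $W_j$, let $h_j^{-1}R$ be the modification of $F_{T_j}$ with flux $m_j$ given by Lemma \ref{lem:realize}.

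The map $R$ is at bounded distance from $F$. On the strips it covers maps without fixed points. Hence the graph of $R$ lies in $M$, and $\Fix(R)=\Fix(F)$ is the set of marks on $T_0$.

By \eqref{eq:apart}, the lines $T_1,\dots,T_d$ have pairwise distinct endpoints at infinity. So there is a transversal to $T_j$ which avoids the other strips. Computing along it shows that
\begin{equation}\label{eq:same}
h_j^{-1}R\text{ and }h_j^{-1}G\text{ have the same flux, for }1\le j\le d.
\end{equation}

Lift the graph of $R$ to the universal cover $\widetilde M$ of $M$. Let $\Delta_0$ be the component of the preimage of $\Delta$ which this lift meets over $o$.

\begin{claim}\label{cl:only}
The lifted graph of $R$ meets $\Delta_0$ only over $o$.
\end{claim}

\begin{proof}
Let $z\ne o$ be a mark on $T_0$, and let $\beta$ be the arc in $T_0$ from $o$ to $z$. We must show that the graph of $R$ over $\beta$ is not homotopic in $M$, relative to its endpoints, to a path in $\Delta$.

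By Lemma \ref{lem:arm}(i), the graph of $F$ over $\beta$ is homotopic in $M$ to a path in $\Delta$. The arc $\beta$ contains exactly one of the arms $\tilde e_j$. So it crosses $W_j$ once, along a fiber, and meets no other strip. Consider the loop formed by the graphs of $F$ and $R$ over $\beta$. By (W3), the map
$$
M\to X,\qquad (z,y)\mapsto(z,h_j^{-1}y),
$$
sends it to a loop with winding number $\pm m_j\ne0$. Since $\Delta$ is simply connected, the claim follows.
\end{proof}

\begin{claim}\label{cl:circle}
Let $B$ be a sufficiently large round disc centered at $o$. Then the graphs of $R$ and $G$ over $\partial B$ are homotopic as sections of $M$, by a homotopy whose lift, starting at the lifted graph of $R$, misses $\Delta_0$.
\end{claim}

\begin{proof}
Let $K$ bound the distances from $R$ and $G$ to $F$, and let $R_t$ be the geodesic homotopy from $R$ to $G$. Then $\dist(R_tz,Fz)\le K$. Note that
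$$
\dist(Fz,h_jz)=\dist(F_{T_j}z,z).
$$
By Lemma \ref{lem:disp}(i), for $0\le j\le d$ there is a closed bounded neighborhood $U_j$ of $T_j$ such that $R_tz\ne h_jz$ whenever $z$ is not in the interior of $U_j$. For $j\ge1$ we take $U_j$ to be a metric neighborhood of the geodesic at bounded distance from $T_j$. We take $U_0$ to be a union of balls of one fixed radius around the marks on $T_0$.

By the same lemma, there is a constant $K'$ such that for $z\in U_j$ all points $R_tz$ lie in the open ball $B_j(z)$ of radius $K'$ around $h_jz$. Let $z$ tend to infinity in $U_j$, and let $i\ne j$. Then $\dist(z,T_i)\to\infty$ by \eqref{eq:apart}, and so $\dist(Fz,h_iz)\to\infty$. Hence
\begin{equation}\label{eq:ball}
\text{if $z\in U_j$ is far from $o$, then $B_j(z)$ contains no $h_iz$ with $i\ne j$.}
\end{equation}

If $B$ is large, the sets $\partial B\cap U_j$ are pairwise disjoint. For $j\geq1$, the set $\partial B\cap U_j$ consists of two arcs, each a transversal to $T_j$ when suitably oriented. Let $I$ be one of them. On the boundary of $I\times[0,1]$, the point $R_tz$ lies in the punctured ball $B_j(z)\setminus\{h_jz\}$. By \eqref{eq:same}, the resulting loop has winding number zero around the puncture. So we may redefine $R_t$ in the interior of $I\times[0,1]$ in such a way that $R_tz$ always lies in this punctured ball.

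Do this for all of these arcs. By \eqref{eq:ball}, the new homotopy over $\partial B$ lies in $M$, and it meets $\Delta$ only over $\partial B\cap U_0$.

Suppose that $R_tz=z$ for some $z\in\partial B\cap U_0$. Join $z$ to a mark $z'$ on $T_0$ by a path $\sigma$ of bounded length in $U_0$. As $B$ is large, $\sigma$ is far from $o$, and in particular $z'\ne o$. Consider the path which runs from $(z,z)$ back along the homotopy to $(z,Rz)$, and then along the graph of $R$ over $\sigma$ to $(z',z')$. It lies in
$$
\{(u,y)\mid u\in\sigma,\ y\in B_0(u)\}.
$$
By \eqref{eq:ball} this set is contained in $M$, and it deformation retracts into $\Delta$. So at $(z,t)$ the lifted homotopy meets the same component of the preimage of $\Delta$ as the lifted graph of $R$ does over $z'$. By Claim \ref{cl:only}, this component is not $\Delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
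The bundle $M$ is trivial over $B$, and its fiber is aspherical. So the homotopy of Claim \ref{cl:circle} extends to a homotopy of sections over $B$, from the graph of $R$ to the graph of $G$. Lift it to $\widetilde M$, and let $Z\subset B\times[0,1]$ be the preimage of $\Delta_0$.

The set $Z$ is open and closed in the fixed point set of the homotopy, and it misses $\partial B\times[0,1]$. By the homotopy invariance of the index, its slices at times $0$ and $1$ have the same index. By Claim \ref{cl:only}, the slice at time $0$ is $\{o\}$, which has index $+1$. The slice at time $1$ is a finite set of fixed points of $G$. One of them must have positive index.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemmas \ref{lem:classes} and \ref{lem:upper} and inequality \eqref{eq:double}, it remains to prove the lower bounds on $\Sigma$. Choose $g$ in the homotopy class with as few fixed points as possible. Then none of them has index zero.

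Delete all variables which are not cleared and all blocked clauses. For each cleared variable choose an arm with non-zero flux, which exists by \eqref{eq:flux}, and declare its label to be true. If all variables of a clause are cleared and all its literals are false, then the clause is blocked. So the assignment satisfies all remaining clauses, and we have made at least $\del(\phi)$ deletions.

The class of $*$ and the $b$ classes of clauses with four literals have non-zero index, so each of them contains a fixed point of $g$. Each deletion accounts for further fixed points, as follows.
\begin{itemize}
\item The class of a deleted variable is non-empty and has index $0$. So it contains at least two points.
\item By Proposition \ref{prop:block}, the same holds for a blocked clause with two literals.
\item The class of a blocked clause with four literals has index $-1$, and by Proposition \ref{prop:block} it contains a point of positive index. So it contains at least one point besides the one already counted.
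\end{itemize}
All these classes are distinct. Thus $|\Fix(g)|\ge1+b+\del(\phi)$, and if $b=0$ then $|\Fix(g)|\ge1+2\,\del(\phi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

It remains to supply formulas and drawings.

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Take an instance as in Theorem \ref{thm:planar}. Repeat literals, doubling the corresponding edges of the incidence graph, until every clause has four literals. Call the resulting formula $\phi$. We draw it on the sphere.

Replace each variable $x$ by a small circle around it. Label the upper half of this circle by $\neg x$ and the lower half by $x$. An edge which belongs to a literal $\ell$ then arrives at the arm labeled $\neg\ell$.

The vertex of a clause becomes the center of its rose. Divide its four edges into two pairs which are consecutive in the cyclic order. For each pair, draw a petal as follows. It runs out along one side of the first edge, dips into the variable circle, and returns along the other side to a point near the center, which is its midpoint. It then does the same along the second edge and ends at the center.

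This is a drawing of $\phi$. Theorem \ref{thm:B} gives a map of a planar surface and a map of a closed orientable surface, both with Nielsen number $1+b$. For each of them, the minimal number of fixed points equals $1+b$ if and only if $\del(\phi)=0$, that is, if and only if $\phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
We may assume that $\Gamma$ has an edge. Introduce a variable $x_{v,a}$ for each vertex $v$ and each edge $a$ at $v$. Let $\phi$ consist of the clauses
\begin{align*}
& x_{v,a}\vee\neg x_{v,a'} &&\text{for all distinct edges $a,a'$ at $v$, and}\\
& x_{u,a}\vee x_{v,a},\quad \neg x_{u,a}\vee\neg x_{v,a} &&\text{for each edge $a=uv$.}
\end{align*}
We claim that $\del(\phi)=\uncut(\Gamma)$. A two-coloring of $\Gamma$ gives an assignment which violates one clause for each monochromatic edge. So $\del(\phi)\le\uncut(\Gamma)$.

Conversely, deleting one variable of a clause is at least as good as deleting the clause. So we may assume that an optimal deletion consists only of variables. In a satisfying assignment of the rest, the remaining variables at a vertex $v$ all have the same value. Use this value as the color of $v$, and color $v$ arbitrarily if no variable remains. Every monochromatic edge has lost one of its two variables. So $\uncut(\Gamma)\le\del(\phi)$.

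To draw $\phi$, thicken each abstract rose to an oriented ribbon surface. For each clause arm labeled $\ell$, identify a square of its ribbon with a square of the ribbon of the variable arm labeled $\neg\ell$. Use disjoint squares, and make each identification so that the orientations agree and the two arms cross. Cap off all boundary components with discs, and take the connected sum of the components. This gives a drawing of $\phi$ in polynomial time.

Theorem \ref{thm:B} with $b=0$ now gives a self-map of a closed orientable surface with Nielsen number $1$, whose minimal number of fixed points is $1+2\,\uncut(\Gamma)$.
\end{proof}

\end{document}
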